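\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareFontEncoding{OT2}{}{}
\DeclareTextFontCommand{\textcyr}{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont}
\newcommand{\Sha}{\textcyr{Sh}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ovl}{\overline}
\newcommand{\wtl}{\widetilde}
\newcommand{\un}{\mathrm{un}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
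\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A short proof of Harpaz's theorem on Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harpaz proved that the Brauer--Manin obstruction is the only obstruction to the Hasse principle on certain Kummer varieties attached to abelian varieties with rational $2$-torsion, provided that the relevant Tate--Shafarevich groups are finite. We give a short proof which needs neither a fibration theorem nor a first descent. It rests on one exact formula for the $2$-Selmer group and its Cassels--Tate pairing after a quadratic twist ramified at a single place. The proof also removes one of the local hypotheses of the theorem.
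\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

Let $k$ be a number field. Skorobogatov~\cite{Sk09} has conjectured that a K3 surface over $k$ has a rational point whenever its Brauer--Manin set is non-empty. The evidence for this comes from a method of Swinnerton-Dyer~\cite{SD95}, which is particularly effective for Kummer surfaces and their analogues in higher dimension.

Let $A$ be an abelian variety over $k$ of dimension at least $2$. A class $\alpha\in H^1(k,A[2])$ defines a torsor $Y$ under $A$, called a \textbf{$2$-covering}, on which $[-1]$ induces an involution. Blowing up the fixed points and dividing by the involution gives the smooth projective \textbf{Kummer variety} $X=\Kum(Y)$. For each quadratic character $\chi$ of $k$, the same class $\alpha$ defines a $2$-covering $Y^\chi$ of the twist $A^\chi$, with the same Kummer variety. We say that the $Y^\chi$ are associated to $X$. The following conjecture was formulated for surfaces in~\cite{Ha19}, and is studied there in all dimensions.

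\begin{conj}[Harpaz]\label{c:kummer}
Suppose that every failure of the Hasse principle among the $2$-coverings associated to $X$ is explained by the ($2$-primary) Brauer--Manin obstruction. Then the same is true for $X$.
\end{conj}

To attack the conjecture one first finds a twist for which $\alpha$ lies in the $2$-Selmer group. In a \textbf{first descent} one twists further to make this group small. In a \textbf{second descent} one makes the kernel of the Cassels--Tate pairing on it small. Once this kernel is small enough, the class of $Y^\chi$ must be divisible in $\Sha(A^\chi)$, and $Y^\chi$ has no Brauer--Manin obstruction.

Harpaz~\cite{Ha19} brought second descent into the method, and used it to prove Conjecture~\ref{c:kummer} for a large class of Kummer varieties. Our purpose is to give a simpler proof of his theorem. The general statement is Theorem~\ref{t:main}, and the following is its principal case. Let $a_0,\dots,a_5\in k$ be distinct, and put $f(x)=\prod_i(x-a_i)$ and $\Delta=\prod_{i<j}(a_j-a_i)$. Let $b_0,\dots,b_5\in k^*$ have square product, and let $X\subseteq\PP^5$ be the Kummer surface
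\begin{equation}\label{e:surface}
\sum_{i=0}^5\frac{a_i^m\,b_i\,x_i^2}{f'(a_i)}=0,\qquad m=0,1,2.
\end{equation}

\begin{thm}\label{t:surface}
Suppose that $b_1/b_0,\dots,b_4/b_0$ are independent in $k^*/(k^*)^2$. Suppose also that for each $i=1,\dots,5$ there is an odd finite place $w_i$ such that:
\begin{enumerate}[(1)]
\item $a_0,\dots,a_5$ are integral at $w_i$, and $\val_{w_i}(a_i-a_0)=\val_{w_i}\Delta=1$;
\item $b_1/b_0,\dots,b_4/b_0$ are units at $w_i$.
\end{enumerate}
Then the surface~\eqref{e:surface} satisfies Conjecture~\ref{c:kummer}. If all quadratic twists of the Jacobian of $y^2=f(x)$ have finite $2$-primary Tate--Shafarevich group, then $X$ has a rational point unless there is a $2$-primary Brauer--Manin obstruction.
\end{thm}

In~\cite{Ha19} it is also assumed that at each $w_i$ one of the four units in (2) is a non-square.

\medskip

The proof in~\cite{Ha19} has three stages: a fibration argument based on Harari's formal lemma and a theorem of~\cite{HW16}, an iterated first descent, and an iterated second descent. The descents use three different twisting constructions, each with two auxiliary primes, and follow the Selmer group through a dimension bound and a parity theorem in the style of~\cite{MR10}. We replace this by the following steps.
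\begin{enumerate}[(1)]
\item Each quadratic form on $A[2]$ gives an explicit class in $\Br(X)$. We use the Brauer--Manin condition only for these classes, and obtain a locally soluble twist from one application of Chebotarev's theorem.
\item For a suitable twist ramified at one prime we compute the new Selmer group and the new pairing exactly (Proposition~\ref{p:twist}).
\item One application of this formula moves $\alpha$ into the kernel of the pairing. A second shows that a kernel of minimal dimension is as small as we need. Both arguments are linear algebra.
\end{enumerate}
The twists in (3) make the Selmer group larger. This does no harm, since only the kernel of the pairing matters.

Several ingredients come from earlier work. The method was first applied to Kummer surfaces in~\cite{SSD05} and to Kummer varieties in~\cite{HS16}. From~\cite{Ha19} we take the points $P_w$ of \S\ref{s:weil} and their relation to inertia, the idea of computing the Cassels--Tate pairings of all twists by Brauer classes on an open subset of $X$, the type of perturbation used in Proposition~\ref{p:minimal}, and the shape of the concluding argument. The cochain comparison behind Lemma~\ref{l:CT} is due to Smith~\cite[\S3]{Sm16}; see also~\cite[Lemma 5.8]{Mo19}. The idea of omitting the first descent is due to Morgan~\cite{Mo23}, who used it when $A[2]$ is a simple Galois module. The closest precedent for Proposition~\ref{p:twist} is a result of Kim and Yu~\cite[Proposition 3.5]{KY26}, which contains its case $E=\emptyset$, $r=1$, and which they use to construct large Tate--Shafarevich groups. Our version lets the twist be non-trivial at a set $E$ of bad places, and this is what allows the kernel to shrink.

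Bartel and Morgan~\cite{BM25,BM26} treat Kummer varieties with rational $2$-torsion over $\mathbb{Q}$ by statistical methods. They assume that the Selmer classes split by the splitting field of $\alpha$ are generated by $\alpha$, which Harpaz's theorem does not require. We know of no proof of that theorem other than the original one.

\section{Main results}\label{s:main}

We recall the terminology of~\cite{Ha19}. For an abelian variety over $k$ and a finite place $w$, let $C_w$ be the group of components of the geometric special fibre of the N\'eron model.

\begin{define}\label{d:structure}
Let $A$ be an abelian variety of dimension $g$ with $A[2]\subseteq A(k)$. An \textbf{extended $2$-structure} on $A$ is a set $M$ of $2g+1$ odd places of multiplicative (that is, bad semi-abelian) reduction, such that
$$A[2]\longrightarrow\prod_{w\in M}C_w/2C_w$$
is a bijection onto the set of vectors with an even number of non-zero entries. A class in $H^1(k,A[2])=\Hom(\Gal(\ovl k/k),A[2])$ is \textbf{non-degenerate} if its $2g$ coordinates are linearly independent, or equivalently if it is surjective.
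\end{define}

\begin{rem}\label{r:order}
Each factor $C_w/2C_w$ has order $2$. Indeed, $A[2]$ injects into the special fibre, whose identity component has fewer than $2^{2g}$ points killed by $2$, so no factor is trivial. If one factor had two non-zero elements, the vectors with an even number of non-zero entries would not form a group.
\end{rem}

We write $\Br_1(X)$ for the algebraic Brauer group and $\{2\}$ for the $2$-primary part of a torsion group.

\begin{thm}\label{t:main}
Let $A=A_1\times\dots\times A_n$, where the $A_i$ are principally polarized abelian varieties over $k$ with $A_i[2]\subseteq A_i(k)$. Suppose that each $A_i$ has an extended $2$-structure $M_i$ at whose places the other factors have good reduction. Let $\alpha\in H^1(k,A[2])$ be non-degenerate and unramified over $M=\bigcup_iM_i$. Let $Y$ be the corresponding $2$-covering and $X=\Kum(Y)$.

If $X$ has an adelic point orthogonal to $\Br_1(X)[2]$, then for some quadratic character $\chi$ the class $[Y^\chi]$ lies in the maximal divisible subgroup of $\Sha(A^\chi)\{2\}$.

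Consequently $X$ satisfies Conjecture~\ref{c:kummer}. If all the groups $\Sha(A^\chi)\{2\}$ are finite, then the $2$-primary algebraic Brauer--Manin obstruction is the only obstruction to the Hasse principle on $X$.
\end{thm}

\begin{rem}
This contains~\cite[Theorem 2.8]{Ha19}, where $\alpha$ is also required to be non-zero at each place of $M$. That requirement reappears as condition (b) of~\cite[Theorem 2.5]{CTS26}, on products of elliptic curves over $\mathbb{Q}$. Propositions~\ref{p:kernel} and~\ref{p:minimal} produce the twist used there without it.
\end{rem}

We close the section by deducing Theorem~\ref{t:surface}, along the same lines as~\cite{Ha19}.

\begin{proof}[Proof of Theorem~\ref{t:surface} assuming Theorem~\ref{t:main}]
Let $A$ be the Jacobian of $y^2=f(x)$. Then $A[2]$ is the group of even subsets of $\{0,\dots,5\}$ modulo complements, a subset $J$ being represented by any divisor $\sum_{j\in J}\pm(a_j,0)$ of degree $0$. The $b_j$ define a class $\alpha\in H^1(k,A[2])$ with coordinates $b_1/b_0,\dots,b_4/b_0$, and its Kummer surface is~\eqref{e:surface} by~\cite[Theorem 3.1]{Sk10}. By hypothesis $\alpha$ is non-degenerate and unramified at the $w_i$.

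At $w_i$ the curve reduces to an irreducible curve with one node, of thickness $2$. Blowing up the node gives a regular model whose special fibre has two components meeting in two points. The Weierstrass points which meet the exceptional component are $(a_0,0)$ and $(a_i,0)$. By~\cite[Theorem 9.6.1]{BLR}, $C_{w_i}=\ZZ/2$, and a divisor of degree $0$ maps to the parity of its intersection number with that component. Each element of $A[2]$ is represented by a unique even subset $J\subseteq\{1,\dots,5\}$, and its image in $\prod_iC_{w_i}=(\ZZ/2)^5$ is therefore the indicator function of $J$. So $\{w_1,\dots,w_5\}$ is an extended $2$-structure.
\end{proof}

\section{Preliminaries}\label{s:prelim}

From now on $A,M,\alpha,Y,X$ are as in Theorem~\ref{t:main}. In \S\ref{s:weil} we describe the local Selmer conditions. In \S\ref{s:CT} we write one cocycle which computes the Cassels--Tate pairing of every twist. This cocycle gives the Brauer classes of \S\ref{s:kummer} and the twisting formula of \S\ref{s:twist}.

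Let $\Gamma=\Gal(\ovl k/k)$, and let $\Gamma_v\subseteq\Gamma$ be a decomposition group at $v$. Cochains are continuous, and restriction to $\Gamma_v$ is often left implicit. We identify $\mu_2$ and $\frac12\ZZ/\ZZ$ with $\FF_2$. A \textbf{character} is a homomorphism to $\FF_2$.

For an odd finite place $v$, let $I_v\subseteq\Gamma_v$ be the inertia group, and fix $\tau_v\in I_v$ generating its tame quotient. A cochain on $\Gamma_v$ is \textbf{unramified} if it factors through $\Gamma_v/I_v\cong\hat\ZZ$. A character $\eta$ is unramified exactly when $\eta(\tau_v)=0$, and in that case the formula for the tame Hilbert symbol gives, for every character $\eta'$,
\begin{equation}\label{e:tame}
\inv_v(\eta\cup\eta')=\inv_v(\eta'\cup\eta)=\eta(\Frob_v)\,\eta'(\tau_v).
\end{equation}

\subsection{The Weil pairing}\label{s:weil}

Put $V=A[2]$ and $V_i=A_i[2]$. The product polarization gives a perfect alternating Weil pairing $\langle\,,\rangle:V\times V\to\FF_2$, for which the $V_i$ are mutually orthogonal. Cup products of $V$-valued cochains are formed with this pairing.

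For $w\in M_i$ the component groups of $A$ and $A_i$ agree. By Remark~\ref{r:order} there is a unique $P_w\in V_i$ such that $\langle Q,P_w\rangle$ is the image of $Q$ in $C_w/2C_w=\FF_2$ for all $Q\in V$. Dualizing Definition~\ref{d:structure} gives:
\begin{equation}\label{e:frame}
\text{the $P_w$ with $w\in M_i$ span $V_i$, and their only relation is }\sum_{w\in M_i}P_w=0.
\end{equation}

Call a place $v$ \textbf{mild} if it lies in $M$ or is an odd finite place of good reduction. In the second case put $P_v=0$. Multiplication by $2$ is \'etale and surjective on the identity component of the N\'eron model at a mild place, so Hensel's lemma gives $A(k_v^{\un})/2A(k_v^{\un})=C_v/2C_v$. Hence
\begin{equation}\label{e:neron}
A(k_v^{\un})=V+2A(k_v^{\un}),\qquad V\cap 2A(k_v^{\un})=P_v^\perp .
\end{equation}

Let $\chi$ be a character of $\Gamma$ or of $\Gamma_v$. The twist $A^\chi$ has the same geometric points as $A$, with $\sigma$ acting by $(-1)^{\chi(\sigma)}\sigma$. It has the same $2$-torsion and the same Weil pairing. We write $d_\chi$ for the differential on cochains with the twisted action, and $\delta_\chi$ for the Kummer map, which sends a rational point $2y$ of $A^\chi$ to $d_\chi y$. We omit $\chi$ when it is $0$. Put
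$$W_v^\chi=\delta_\chi(A^\chi(k_v))\subseteq\Hom(\Gamma_v,V).$$
By Tate's local duality~\cite[\S I.3]{Mi06}, $W_v^\chi$ is its own annihilator under $\inv_v(a\cup b)$. A homomorphism $a:\Gamma_v\to V$ lies in $W_v^\chi$ exactly when $a=2d_\chi z$ for some $z\in A(\ovl k_v)$. We then call the $A[4]$-valued cocycle $d_\chi z$ a \textbf{Kummer lift} of $a$ for $A^\chi$.

\begin{lem}\label{l:local}
Let $v$ be a mild place and $\chi$ a character of $\Gamma_v$.
\begin{enumerate}[(1)]
\item For $Q\in V$ we have $\delta_\chi(Q)(\tau_v)=\langle Q,P_v\rangle P_v+\chi(\tau_v)Q$.
\item If $\chi$ is ramified, then $\delta_\chi:V\to W_v^\chi$ is bijective, and $W_v^\chi$ has no non-zero unramified element.
\item If $\chi$ is unramified, then $\{a(\tau_v):a\in W_v^\chi\}=\FF_2P_v$. An unramified homomorphism $a$ lies in $W_v^\chi$ if and only if $\langle a(\Frob_v),P_v\rangle=0$, and it then has an unramified Kummer lift.
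\end{enumerate}
\end{lem}

\begin{proof}
(1) For $Q=2x$ put $NQ=\tau_vx-x$, so that $\delta_\chi(Q)(\tau_v)=NQ+\chi(\tau_v)Q$. By~\eqref{e:neron}, the endomorphism $N$ of $V$ has kernel $P_v^\perp$. Since $\tau_v$ fixes $\mu_4$, it preserves the Weil pairing $\langle\,,\rangle_4$ on $A[4]$. For $Q'=2x'$, expanding $\langle x+NQ,x'+NQ'\rangle_4=\langle x,x'\rangle_4$ gives $\langle NQ,Q'\rangle=\langle Q,NQ'\rangle$. So the image of $N$ is $(\Ker N)^\perp=\FF_2P_v$, and $NQ=\langle Q,P_v\rangle P_v$.

(2) The map $Q\mapsto\delta_\chi(Q)(\tau_v)$ is $1+N$, which is bijective because $N^2=0$. Both claims follow, since $|W_v^\chi|=|A^\chi(k_v)[2]|=|V|$ at an odd place.

(3) Here $A^\chi=A$ over $k_v^{\un}$. By~\eqref{e:neron}, each $a\in W_v^\chi$ agrees on $I_v$ with some $\delta_\chi(Q)$, so the first claim follows from (1). If $a$ is unramified, then $\inv_v(a\cup b)=\langle a(\Frob_v),b(\tau_v)\rangle$ by~\eqref{e:tame}, and the second claim follows by local duality. Finally, if $a=d_\chi y$ is unramified, then $y\in A(k_v^{\un})$. By~\eqref{e:neron} we can write $y=Q+2z$ with $Q\in V$ and $z\in A(k_v^{\un})$. Then $d_\chi z$ is an unramified Kummer lift of $a$.
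\end{proof}

\begin{rem}\label{r:replace}
If a character $\chi$ of $\Gamma$ is unramified over $M$, then $A^\chi=A$ over $k_w^{\un}$ for all $w\in M$. So we may replace $A$ by $A^\chi$ without changing $V$, $M$, the $P_w$, $\alpha$ or $X$.
\end{rem}

\subsection{The Cassels--Tate pairing}\label{s:CT}

For a character $\chi$ of $\Gamma$, the finite $2$-Selmer group $\Sel(A^\chi)$ consists of the $a\in\Hom(\Gamma,V)$ which lie in $W_v^\chi$ for every $v$. It surjects onto $\Sha(A^\chi)[2]$. The Cassels--Tate pairing on the Tate--Shafarevich group of a principally polarized abelian variety is antisymmetric, and its kernel is the maximal divisible subgroup (\cite{Fl90}, \cite[\S I.6]{Mi06}). It induces a symmetric pairing
$$\CT_\chi:\Sel(A^\chi)\times\Sel(A^\chi)\longrightarrow\FF_2 .$$
We denote the kernel of $\CT_\chi$ by $\Sel^\circ(A^\chi)$. It contains $\delta_\chi(V)$.

We use the Weil pairing definition of $\CT_\chi(a,b)$, see~\cite[\S12.2]{PS99}. Choose a cochain $\wtl a:\Gamma\to A[4]$ with $2\wtl a=a$, a $2$-cochain $\epsilon_\chi$ with values in $\ovl k^*$ such that $d\epsilon_\chi=d_\chi\wtl a\cup b$, and at each place a Kummer lift $e_v$ of $a$ for $A^\chi$. For any such choices,
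\begin{equation}\label{e:def}
\CT_\chi(a,b)=\sum_v\inv_v\big((\wtl a-e_v)\cup b-\epsilon_\chi\big).
\end{equation}
The global choices can be made for all $\chi$ at once.

\begin{lem}[{cf.~\cite[\S3]{Sm16}}]\label{l:CT}
Let $a,b\in\Hom(\Gamma,V)$, let $\wtl a$ be as above, and let $\gamma:\Gamma\to\FF_2$ satisfy $d\gamma=a\cup b$. Suppose that for each $v$ we have $a\in W_v^{\chi_v}$ for some character $\chi_v$ of $\Gamma_v$. Then $d\wtl a\cup b=d\epsilon$ for some $\FF_2$-valued $2$-cochain $\epsilon$. For any such $\epsilon$, the expression
$$c(\chi,e)=(\wtl a-e)\cup b+\chi\cup\gamma+\epsilon$$
has the following properties.
\begin{enumerate}[(1)]
\item Let $G\to\Gamma$ be a homomorphism of profinite groups, let $\chi$ be a character of $G$, and let $e:G\to A[4]$ satisfy $2e=a$ and $d_\chi e=0$. Then $c(\chi,e)$ is an $\FF_2$-valued $2$-cocycle on $G$.
\item If $\chi$ is a character of $\Gamma$ with $a,b\in\Sel(A^\chi)$, and the $e_v$ are Kummer lifts of $a$ for $A^\chi$, then $\CT_\chi(a,b)=\sum_v\inv_vc(\chi,e_v)$.
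\end{enumerate}
\end{lem}

\begin{proof}
The definition of the twisted action gives $d_\chi\wtl a=d\wtl a+\chi\cup a$. In the situation of (1) we therefore have
\begin{equation}\label{e:cobound}
d\big((\wtl a-e)\cup b+\chi\cup\gamma\big)=d_\chi\wtl a\cup b+\chi\cup a\cup b=d\wtl a\cup b.
\end{equation}
Taking $G=\Gamma_v$, $\chi=\chi_v$ and $e$ a Kummer lift shows that the $3$-cocycle $d\wtl a\cup b$ is everywhere locally a coboundary. As $H^3(k,\FF_2)\to\prod_vH^3(k_v,\FF_2)$ is injective~\cite[Theorem I.4.10]{Mi06}, the cochain $\epsilon$ exists. Now (1) follows from~\eqref{e:cobound}, and (2) is~\eqref{e:def} with $\epsilon_\chi=\epsilon+\chi\cup\gamma$.
\end{proof}

\subsection{Kummer varieties}\label{s:kummer}

We identify $Y_{\ovl k}$ with $A_{\ovl k}$, with Galois action $y\mapsto\sigma y+\alpha(\sigma)$ and involution $y\mapsto-y$. Let $k_\alpha$ be the fixed field of $\Ker\alpha$. As $\alpha$ is surjective, the fixed locus of the involution is $Z\cong\Spec k_\alpha$. The open subset $X_0=(Y\setminus Z)/{\pm1}$ of $X$ is the complement of the exceptional divisor $D$, which is a projective space over $k_\alpha$. Since $X$ is smooth, $X_0(k_v)$ is dense in $X(k_v)$.

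The map $z\mapsto\pm2z$ makes $A_{\ovl k}\setminus A[4]$ a pro-\'etale Galois covering of $X_0$. Its group $G$ consists of the transformations
$$z\longmapsto(-1)^t\sigma z-e,\qquad \sigma\in\Gamma,\quad t\in\FF_2,\quad e\in A[4],\quad 2e=\alpha(\sigma).$$
We regard $t$ and $e$ as functions on $G$. Composing two transformations shows that $t$ is a character and that $d_te=0$.

A point $x=\pm2z$ of $X_0(k_v)$ gives a homomorphism $\Gamma_v\to G$, which sends $\sigma$ to the unique triple $(\sigma,t,e)$ with $(-1)^t\sigma z-e=z$. Under it, $t$ pulls back to a character $\chi_x$, and $e$ pulls back to $d_{\chi_x}z$, a Kummer lift of $\alpha$. In particular $\alpha\in W_v^{\chi_x}$. Conversely, if $\alpha\in W_v^\chi$, then $Y^\chi(k_v)$ is non-empty, hence infinite, and so $\chi=\chi_x$ for some $x\in X_0(k_v)$.

Let $q:V\to\FF_2$ be a quadratic form. Linear forms are included, being the quadratic forms whose polar form vanishes. Define $\beta_q\in\Hom(\Gamma,V)$ by
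$$\langle Q,\beta_q(\sigma)\rangle=q(Q+\alpha(\sigma))+q(Q)+q(\alpha(\sigma))\qquad(Q\in V).$$
This definition says that $d(q\circ\alpha)=\alpha\cup\beta_q$.

\begin{prop}\label{p:brauer}
Suppose that $X$ is everywhere locally soluble. For each quadratic form $q$ on $V$ there is a class $\cA_q\in\Br_1(X)[2]$ with the following properties.
\begin{enumerate}[(1)]
\item $\cA_q$ becomes constant over $k_\alpha$.
\item If $q$ is linear, then $\cA_q(x)=\chi_x\cup(q\circ\alpha)$ for $x\in X_0(k_v)$.
\item If $\alpha,\beta_q\in\Sel(A^\chi)$, and $x_v\in X_0(k_v)$ satisfies $\chi_{x_v}=\chi|_{\Gamma_v}$ for all $v$, then $\CT_\chi(\alpha,\beta_q)=\sum_v\inv_v\cA_q(x_v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:CT} with $a=\alpha$, $b=\beta_q$ and $\gamma=q\circ\alpha$. If $q$ is linear, then $b=0$ and we take $\epsilon=0$. The cocycle $c(t,e)$ on $G$ defines a class in $H^2(X_0,\mu_2)$, and we let $\cA_q$ be its image in $\Br(X_0)[2]$. Its value at $x=\pm2z$ is the class of $c(\chi_x,d_{\chi_x}z)$. This gives (2) and (3).

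Both $b$ and $\gamma$ vanish on $\Ker\alpha$. Over $k_\alpha$ the cocycle $c(t,e)$ thus equals $\epsilon$, so $\cA_q$ becomes constant there. The completion of $k(X)$ along $D$ contains $k_\alpha$, because its residue field does. Hence $\cA_q$ has trivial residue along $D$, and it lies in $\Br(X)$ by purity~\cite[\S3.7]{CTS21}. It is algebraic by (1).
\end{proof}

\subsection{Quadratic twists by one prime}\label{s:twist}

We begin with a standard consequence of class field theory.

\begin{lem}\label{l:prime}
Let $S$ be a finite set of places containing those above $2$ and $\infty$, and let $\chi_v$ be a character of $\Gamma_v$ for each $v\in S$. Suppose that a place $p\notin S$ satisfies
\begin{equation}\label{e:recip}
\eta(\Frob_p)=\sum_{v\in S}\inv_v(\chi_v\cup\eta)
\end{equation}
for all characters $\eta$ of $\Gamma$ unramified outside $S$. Then some character of $\Gamma$ restricts to $\chi_v$ for all $v\in S$, and is ramified at $p$ and at no other place outside $S$. Moreover, such a place $p$ always exists.
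\end{lem}

\begin{proof}
Put $T=S\cup\{p\}$. Let $\Lambda\subseteq\bigoplus_{v\in T}H^1(k_v,\FF_2)$ be the image of the characters unramified outside $T$. By Poitou--Tate duality~\cite[Theorem I.4.10]{Mi06}, $\Lambda$ is its own annihilator. Let $u$ be the non-zero unramified character at $p$, and let $\chi_p$ be any ramified one. By~\eqref{e:tame}, $\Lambda\cap u^\perp$ is the image of the characters unramified outside $S$, and~\eqref{e:recip} says that $(\chi_v)_{v\in T}$ annihilates it. So $(\chi_v)_{v\in T}\in\Lambda+\FF_2u$, which proves the first claim.

The right side of~\eqref{e:recip} is a linear form on a finite group of characters of $\Gamma$. It is therefore evaluation at an element of $\Gamma$, and Chebotarev's theorem provides $p$.
\end{proof}

For $E\subseteq M$, let $\Sel(A)_E$ be the group of elements of $\Sel(A)$ which are unramified over $E$. The next proposition is the main tool of the paper.

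\begin{prop}\label{p:twist}
Let $E\subseteq M$ be such that the $P_w$ with $w\in E$ are linearly independent, and let $\sigma_1,\dots,\sigma_r\in\Gamma$. There is a character $\psi$ of $\Gamma$, unramified over $M$, such that
\begin{equation}\label{e:selmer}
\Sel(A^\psi)=\delta_\psi(V)\oplus\Sel(A)_E
\end{equation}
and, for all $a,b\in\Sel(A)_E$,
\begin{equation}\label{e:pairing}
\CT_\psi(a,b)=\CT(a,b)+\sum_{j=1}^r\langle a(\sigma_j),b(\sigma_j)\rangle .
\end{equation}
\end{prop}

\begin{proof}
For $a,b\in\Sel(A)_E$ the class of $a\cup b$ in $H^2(k,\FF_2)=\Br(k)[2]$ is locally trivial, hence trivial. So we can choose a cochain $\gamma=\gamma_{a,b}$ with $d\gamma=a\cup b$, that is,
\begin{equation}\label{e:gamma}
\gamma(\sigma\tau)=\gamma(\sigma)+\gamma(\tau)+\langle a(\sigma),b(\tau)\rangle .
\end{equation}
These finitely many cochains factor through the group of a finite Galois extension $L/k$. Let $S$ consist of the places above $2$ and $\infty$, the places of bad reduction of $A$, and the places ramified in $L$. Enlarge $L$ by adjoining all quadratic extensions of $k$ unramified outside $S$. By Chebotarev's theorem there is a place $p\notin S$ such that, for a suitable choice of $\Gamma_p$,
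\begin{equation}\label{e:frob}
\Frob_p=\prod_{w\in E}\tau_w\cdot\prod_{j=1}^r\sigma_j^2\quad\text{in }\Gal(L/k),
\end{equation}
the factors being taken in any fixed order. Every homomorphism $a$ from $\Gamma$ to $\FF_2$ or to $V$ which is unramified outside $S$ then satisfies
\begin{equation}\label{e:value}
a(\Frob_p)=\sum_{w\in E}a(\tau_w).
\end{equation}
By~\eqref{e:value}, \eqref{e:tame} and Lemma~\ref{l:prime}, there is a character $\psi$ which is ramified exactly at $p$, is trivial at the places of $S\setminus E$, and has $\psi(\Frob_w)=1$ for $w\in E$.

We first prove~\eqref{e:selmer}. By Lemma~\ref{l:local}(2) we have $\Sel(A^\psi)=\delta_\psi(V)\oplus U$, where $U$ consists of the elements which vanish on $\Gamma_p$. We must show that $U=\Sel(A)_E$. By Lemma~\ref{l:local}(3) and the choice of $\psi$, we have $W_v^\psi=W_v$ for $v\notin E\cup\{p\}$, and for $w\in E$ the groups $W_w^\psi$ and $W_w$ have the same unramified elements. The elements of $U$ and of $\Sel(A)_E$ are unramified outside $S$, so~\eqref{e:value} applies to them. If $a\in\Sel(A)_E$, then $a(\Frob_p)=0$, and so $a\in U$. If $a\in U$, then $\sum_{w\in E}a(\tau_w)=0$ with $a(\tau_w)\in\FF_2P_w$. These $P_w$ are independent, so $a$ is unramified over $E$, and $a\in\Sel(A)_E$.

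We now prove~\eqref{e:pairing}. Let $e_v$ and $e_v'$ be Kummer lifts of $a$ for $A$ and for $A^\psi$. By Lemma~\ref{l:CT}(2),
$$\CT_\psi(a,b)-\CT(a,b)=\sum_v\inv_v\big((e_v-e_v')\cup b+\psi\cup\gamma\big).$$
There are three kinds of terms.
\begin{enumerate}[(i)]
\item Let $v\in S\setminus E$. Then $\psi$ vanishes on $\Gamma_v$. We take $e_v'=e_v$, and the term is $0$.

\item Let $v\in E$ or $v\notin S\cup\{p\}$. Then $a,b,\psi$ are unramified at $v$, and by Lemma~\ref{l:local}(3) we can take $e_v$ and $e_v'$ unramified. Choose a character $\eta$ of $\Gamma_v$ with $\eta(\tau_v)=\gamma(\tau_v)$. By~\eqref{e:gamma}, $\gamma+\eta$ is unramified. Our cocycle thus differs from $\psi\cup\eta$ by an unramified cocycle, which is a coboundary since $H^2(\hat\ZZ,\FF_2)=0$. By~\eqref{e:tame} the term is $\psi(\Frob_v)\gamma(\tau_v)$. This equals $\gamma(\tau_v)$ for $v\in E$, and $0$ for $v\notin S\cup\{p\}$.

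\item Let $v=p$. Then $b$ vanishes on $\Gamma_p$ and $\gamma$ restricts to an unramified character, so the term is $\gamma(\Frob_p)$. Since $a$ kills each factor $\tau_w$ and $\sigma_j^2$ of~\eqref{e:frob}, formula~\eqref{e:gamma} gives
$$\gamma(\Frob_p)=\sum_{w\in E}\gamma(\tau_w)+\sum_j\gamma(\sigma_j^2)=\sum_{w\in E}\gamma(\tau_w)+\sum_j\langle a(\sigma_j),b(\sigma_j)\rangle .$$
\end{enumerate}
The terms $\gamma(\tau_w)$ in (ii) and (iii) cancel, which leaves~\eqref{e:pairing}.
\end{proof}

\section{Rational points on Kummer varieties}\label{s:proof}

We now prove Theorem~\ref{t:main}. Throughout this section we assume that $X$ has an adelic point orthogonal to the finitely many classes $\cA_q$. In \S\ref{s:local} we find a twist whose Selmer group contains $\alpha$. In \S\ref{s:second} we control the kernel of the Cassels--Tate pairing, and in \S\ref{s:end} we conclude.

\subsection{An everywhere locally soluble twist}\label{s:local}

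\begin{prop}\label{p:start}
There is a character $\chi$, unramified over $M$, such that $\alpha\in\Sel(A^\chi)$, and such that $\CT_\chi(\alpha,\beta)=0$ for every $\beta\in\Sel(A^\chi)$ satisfying
\begin{equation}\label{e:alt}
\langle\alpha(\sigma),\beta(\sigma)\rangle=0\quad\text{for all }\sigma\in\Gamma .
\end{equation}
\end{prop}

\begin{proof}
Let $S$ be a finite set containing the places above $2$ and $\infty$, the places of bad reduction of $A$, and the places where $\alpha$ ramifies. Since $X$ is proper, we may enlarge $S$ so that all the $\cA_q$ vanish on $X(k_v)$ for $v\notin S$. Our adelic point $(x_v)$ then satisfies
\begin{equation}\label{e:BM}
\sum_{v\in S}\inv_v\cA_q(x_v)=0\quad\text{for all }q.
\end{equation}
By continuity we may assume that $x_v\in X_0(k_v)$ for $v\in S$. Put $\chi_v=\chi_{x_v}$, so that $\alpha\in W_v^{\chi_v}$.

We can arrange that $\chi_w$ is unramified for each $w\in M$. If $\alpha|_{\Gamma_w}\neq0$, this is automatic by Lemma~\ref{l:local}(2). If $\alpha|_{\Gamma_w}=0$, then $k_\alpha\subseteq k_w$, so each $\cA_q$ is constant on $X(k_w)$ by Proposition~\ref{p:brauer}(1). In this case $\alpha\in W_w$, and we replace $x_w$ by a point with $\chi_{x_w}=0$.

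Lemma~\ref{l:prime} gives a place $p$ and a character $\chi$ extending the $\chi_v$. For linear $q$, we get $q(\alpha(\Frob_p))=0$ from~\eqref{e:recip}, Proposition~\ref{p:brauer}(2) and~\eqref{e:BM}. So $\alpha$ vanishes on $\Gamma_p$. Outside $S\cup\{p\}$ we have $\alpha\in W_v^\chi$ by Lemma~\ref{l:local}(3). Thus $\alpha\in\Sel(A^\chi)$.

Let $\beta\in\Sel(A^\chi)$ satisfy~\eqref{e:alt}. Applying~\eqref{e:alt} to a product $\sigma\tau$ gives $\langle\alpha(\sigma),\beta(\tau)\rangle=\langle\alpha(\tau),\beta(\sigma)\rangle$. This quantity therefore depends only on $\alpha(\sigma)$ and $\alpha(\tau)$. Since $\alpha$ is surjective, it defines an alternating bilinear form on $V$. This is the polar form of some quadratic form $q$, and then $\beta=\beta_q$. For $v\notin S$, replace $x_v$ by a point of $X_0(k_v)$ with $\chi_{x_v}=\chi|_{\Gamma_v}$. Proposition~\ref{p:brauer}(3), the choice of $S$ and~\eqref{e:BM} now give $\CT_\chi(\alpha,\beta)=0$.
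\end{proof}

\subsection{Second descent}\label{s:second}

\begin{prop}\label{p:kernel}
There is a character $\chi$, unramified over $M$, such that $\alpha\in\Sel^\circ(A^\chi)$.
\end{prop}

\begin{proof}
By Remark~\ref{r:replace} we may assume that Proposition~\ref{p:start} holds with $\chi=0$. The linear form $\CT(\alpha,-)$ on $\Sel(A)$ then vanishes on the common kernel of the linear forms $\beta\mapsto\langle\alpha(\sigma),\beta(\sigma)\rangle$. So it lies in their span: there are $\sigma_1,\dots,\sigma_r\in\Gamma$ with
$$\CT(\alpha,\beta)=\sum_j\langle\alpha(\sigma_j),\beta(\sigma_j)\rangle\quad\text{for all }\beta\in\Sel(A).$$
Apply Proposition~\ref{p:twist} to these elements, with $E=\emptyset$. Under $\CT_\psi$, the class $\alpha$ is orthogonal to both summands of $\Sel(A^\psi)=\delta_\psi(V)\oplus\Sel(A)$.
\end{proof}

Write $\alpha=\alpha_1+\dots+\alpha_n$ with $\alpha_i\in\Hom(\Gamma,V_i)$.

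\begin{prop}\label{p:minimal}
Among the characters of Proposition~\ref{p:kernel}, let $\chi$ be one for which $\dim\Sel^\circ(A^\chi)$ is least. Then $\Sel^\circ(A_i^\chi)=\delta_\chi(V_i)+\FF_2\alpha_i$ for every $i$.
\end{prop}

\begin{proof}
Again we may assume that $\chi=0$. The group $\Sel(A)$ is the orthogonal sum of the $\Sel(A_i)$, so $\alpha_i\in\Sel^\circ(A_i)$. It suffices to show that $\Sel^\circ(A)$ is spanned by $\delta(V)$ and the $\alpha_i$.

By Lemma~\ref{l:local}, for each $w\in M$ there is a linear form $c_w$ on $\Sel(A)$ with $a(\tau_w)=c_w(a)P_w$, and $c_w(\delta(Q))=\langle Q,P_w\rangle$ for $Q\in V$. Let $B\subseteq M$ be obtained by removing one place from each $M_i$. By~\eqref{e:frame}, the $P_w$ with $w\in B$ form a basis of $V$. Hence $\delta$ is injective on $V$, and
\begin{equation}\label{e:split}
\Sel(A)=\delta(V)\oplus\Sel(A)_B,\qquad\Sel^\circ(A)=\delta(V)\oplus R_B,
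\end{equation}
where $R_B=\Sel^\circ(A)\cap\Sel(A)_B$. We claim that, as characters of $\Gamma$,
\begin{equation}\label{e:claim}
\langle\beta,P_w\rangle\in\FF_2\,\langle\alpha,P_w\rangle\qquad\text{for all }\beta\in R_B,\ w\in B.
\end{equation}

Suppose that this fails for some $\beta$ and $w$. Then there is $\sigma\in\Gamma$ such that the linear form $\ell(a)=\langle a(\sigma),P_w\rangle$ has $\ell(\alpha)=0$ and $\ell(\beta)=1$. Apply Proposition~\ref{p:twist} with $E=B\setminus\{w\}$ and the three elements $\sigma$, $\tau_w$, $\sigma\tau_w$. The sum in~\eqref{e:pairing} reduces to $\langle a(\sigma),b(\tau_w)\rangle+\langle a(\tau_w),b(\sigma)\rangle$, so on $\Sel(A)_E$ we have
$$\CT_\psi(a,b)=\CT(a,b)+\ell(a)c_w(b)+c_w(a)\ell(b).$$
Let $R'\subseteq\Sel(A)_E$ be the kernel of this pairing, so that $\Sel^\circ(A^\psi)=\delta_\psi(V)\oplus R'$. We have $\alpha\in R'$, because $\ell(\alpha)=c_w(\alpha)=0$.

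Let $a\in R'$. Taking $b=\beta$ gives $c_w(a)=0$. Choose $Q\in V$ with $\langle Q,P_w\rangle=1$ and $\langle Q,P_u\rangle=0$ for $u\in E$. Then $\delta(Q)\in\Sel(A)_E$, and taking $b=\delta(Q)$ gives $\ell(a)=0$. It follows that $\CT(a,-)$ vanishes on $\Sel(A)_E$, hence on $\Sel(A)$ by~\eqref{e:split}. Thus $R'\subseteq R_B\cap\Ker\ell$, which is smaller than $R_B$ since $\ell(\beta)=1$. This contradicts minimality and proves~\eqref{e:claim}.

Now let $\beta\in R_B$. By~\eqref{e:claim}, $\beta$ vanishes on $\Ker\alpha$, so it is unramified over all of $M$. It therefore lies in $R_B$ for every choice of $B$. So for each $w\in M$ there is $m_w\in\FF_2$ with $\langle\beta,P_w\rangle=m_w\langle\alpha,P_w\rangle$. Summing over $M_i$ and using~\eqref{e:frame}, we get
$$\Big\langle\alpha,\sum_{w\in M_i}m_wP_w\Big\rangle=\Big\langle\beta,\sum_{w\in M_i}P_w\Big\rangle=0.$$
As $\alpha$ is surjective, $\sum_{w\in M_i}m_wP_w=0$. By~\eqref{e:frame} again, $m_w$ takes a single value $m_i$ on $M_i$. Hence $\beta=\sum_im_i\alpha_i$.
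\end{proof}

\subsection{Proof of the main theorem}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The classes $\cA_q$ lie in $\Br_1(X)[2]$, so the assumption of this section holds. Let $\chi$ be as in Proposition~\ref{p:minimal}, and fix $i$. Let $H$ be the quotient of $\Sha(A_i^\chi)\{2\}$ by its maximal divisible subgroup. It is a finite $2$-group, on which the Cassels--Tate pairing $(\,,)$ is perfect and antisymmetric.

The divisible subgroup is a direct summand, so $\Sel(A_i^\chi)$ surjects onto $H[2]$. The annihilator of $H[2]$ is $2H$, so the image of $\Sel^\circ(A_i^\chi)$ is $H[2]\cap2H$. By Proposition~\ref{p:minimal} this group is generated by the image of $\alpha_i$. Hence $2H$ is cyclic, say generated by $2h$. For any $h'\in H$ we have $2h'=2mh$ with $m\in\ZZ$, and antisymmetry gives
$$(2h,h')=(h,2h')=2m\,(h,h)=0.$$
Thus $2H=0$, and $\alpha_i$ maps to $0$ in $H$. As this holds for every $i$, the class $[Y^\chi]$ lies in the maximal divisible subgroup of $\Sha(A^\chi)\{2\}$. This is the first assertion.

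If $\Sha(A^\chi)\{2\}$ is finite, then $[Y^\chi]=0$ and $Y^\chi$ has a rational point. In general, a torsor under an abelian variety whose class lies in the maximal divisible subgroup of the Tate--Shafarevich group has non-empty Brauer--Manin set (Manin~\cite{Ma71}, Creutz~\cite{Cr20}). So $Y^\chi$ also has a rational point under the hypothesis of Conjecture~\ref{c:kummer}, in either its full or its $2$-primary form. Such a point does not lie on $Z\cong\Spec k_\alpha$, and it therefore maps to a rational point of $X_0\subseteq X$.
\end{proof}

\end{document}
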